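# Resummation of b-quark mass logarithms in W+1 jet and W+2 jet production with at least one b jet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the next-to-leading order (NLO) QCD prediction for a $W$ boson and up to two anti-$k_T$ jets, at least one of which contains a $b$ quark, by resumming the three highest towers of $b$-mass logarithms. The result is exact in the jet radius and the number of colors, and includes jets with several $b\bar b$ pairs. The mass dependence beyond NLO follows from three ordinary differential equations with explicit coefficients. It fixes in particular the three leading mass logarithms at the next order, NNLO. The derivation assumes standard soft and collinear factorization and is analytic. We give no new integrated LHC cross sections.

## 1 Introduction

The production of a $W$ boson with $b$ jets is a background to $WH$ and top-quark production, and ATLAS has recently measured it at 13 TeV [1]. It also tests how well perturbation theory handles a quark whose mass $m$ lies far below the jet scale. Experiments tag a jet if it contains at least one $b$ hadron. This "any-flavor" tag has no massless limit at fixed order.

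Caola, Campbell, Febres Cordero, Reina and Wackeroth [2], following Ref. [3], predicted this observable by combining NLO calculations of $q\bar q'\to Wb\bar b$ and $bq\to Wbq'$. Their result, $\sigma^{NLO}_{\rm Full}$, resums initial-state logarithms through the $b$-quark parton distribution function (PDF). Stronger logarithms arise inside the jets. Let
$$a=\frac{\alpha_s}{2\pi},\qquad Q=p_TR,\qquad L=\ln\frac{Q^2}{m^2}.$$
Relative to leading-order (LO) $W+1$ jet production, the tagged cross section contains towers $a^nL^{2n-k}$ with $k\ge1$. The NLO calculation covers $n\le2$, and the $b$ PDF first enters at $k=3$. Control of $k=1,2,3$ for every $n$ is called next-to-next-to-double-logarithmic (NNDL) accuracy.

NNLO results now exist for $Wb\bar b$ with massless [4] and massive [5] quarks. Their fiducial predictions concern two separate $b$ jets, and the small-mass two-loop amplitude of Ref. [5] does not cover pairs of invariant mass of order $m$. Generet [6] obtained the NNLO mass dependence for jets with an odd number of $b$ quarks, leaving the any-flavor tag open. Larkoski [7] computed the logarithm from soft pairs that straddle the jet boundary.

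At all orders, the mean number of heavy pairs is known through two towers [8], and resummations of this type have been applied to tagged gluon jets [9]. The mean differs from the tagging probability already in the second tower. Coherent showers with massive quarks [10] describe multiple pairs, but aim at two towers. Three towers are known for mean multiplicities of massless subjets [11].

In this paper we obtain the any-flavor cross section at NLO+NNDL accuracy, to our knowledge for the first time. We use two existing ideas: nonlinear evolution of generating functions [12], and the mixing of parton-number operators with a soft dipole operator, developed for mean hadron multiplicities in Refs. [13]. We add the heavy-quark sources and boundary conditions, the nonlinear terms through NNDL, and the matching to hadronic jets.

Section 2 contains the derivation. Section 3 gives explicit results and checks, and we conclude in Section 4.

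## 2 Theoretical Framework

We impose flavor-blind, infrared-safe cuts such as those of Ref. [2]. Let $N$ count the $b$ and $\bar b$ quarks in accepted jets. The tagged cross section is
$$\sigma_b=\Sigma(1)-\Sigma(0),\qquad \Sigma(v)=\int d\sigma\,v^N. \tag{1}$$
We hold $R$ and all ratios of hard scales fixed, and count $a\sim\epsilon^2$, $L\sim1/\epsilon$. Tower $k$ is then of order $\epsilon^k$, and the $b$ PDF is of order $aL\sim\epsilon$.

We write $n_f=5$, $T=T_Rn_f$, $u=1-v^2$, $n_u=n_f-u$, $\bar z=1-z$ and $p(z)=z^2+\bar z^2$. A dot denotes $d/dt$, where $t=\ln(\mu^2/m^2)$. The coupling is evaluated at $\mu$, with $\dot a=-b_0a^2$ and $b_0=(11C_A-4T)/6$.

**Factorization.** Our input is leading-power soft and collinear factorization, in the renormalization-group form used for jet observables [14] (see Ref. [6] for the mass dependence):
$$\Sigma=\sum_X\int {\rm tr}\,[d\sigma_X(\mu)Z_X(\mu)],\qquad
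\dot Z_X=\sum_{X'}\int K_{X\to X'}(Z_{X'}-Z_X)+\text{phases}. \tag{2}$$
Here $d\sigma_X$ is the massless five-flavor cross section for partons $X$ resolved at scale $\mu$, and $Z_X$ averages $v^N$ over unresolved radiation. The kernels $K$ do not depend on $m$ or $v$. Their soft real-emission parts have color-dipole form at the orders needed [15].

A soft gluon $k$ from dipole $ij$ is resolved if $k_\perp^2=2(p_i\cdot k)(p_j\cdot k)/(p_i\cdot p_j)$ exceeds $\mu^2$. A collinear splitting is resolved if $k_t=z\bar z\,p_T\Delta R$ exceeds $\mu$. For soft particles an anti-$k_T$ jet is a fixed cone [16]. Soft gluons therefore enter the jets with probability $aH_X\,dt$, where
$$H_X=-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\int_{\rm jets}\frac{dy\,d\phi}{\pi}\,w_{ij},\qquad w_{ij}=\frac{p_{T,k}^2}{k_\perp^2}. \tag{3}$$
A disc of radius $\mu/p_{T,i}$ is removed around each resolved parton, and only the logarithmic dependence on these radii is kept. Hence $\dot H_X=-\sum_{i\in\rm jets}C_i$. Over the whole sphere, Eq. (3) would give $-2\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\ln(2p_i\cdot p_j/\mu^2)$. This expression determines any change of $H_X$ localized inside a jet.

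Boost invariance along a parton makes $\ln Z_X$ linear in the rapidity interval open to its soft radiation. We can thus write
$$Z_X=v^{N_X}\exp\left(-n_gG-n_qF-sH_X-Y_X\right). \tag{4}$$
The integers $n_g$, $n_q$ and $N_X$ count the resolved gluons, quarks of any flavor, and $b$ quarks in the jets, antiquarks included. The remainder $Y_X$ has no rapidity logarithm.

The equations below give $G,F\sim\epsilon$ and $s\sim\epsilon^2$. Each $t$ integration supplies $1/\epsilon$. We therefore need $\dot G,\dot F,\dot Y$ through $\epsilon^4$, and $\dot s$ through $\epsilon^5$. Three-loop kernels, of order $\epsilon^6$, do not contribute.

**One-loop soft terms.** A new gluon in a jet multiplies $Z_X$ by $e^{-G}$, which contributes $a(1-e^{-G})$ to $\dot s$. It also changes the integrand of $H_X$ by $\frac12C_A(w_{ik}+w_{kj}-w_{ij})$.

For strongly ordered angles inside a jet, this change integrates to $C_A\ln(k_\perp^2/\mu^2)=0$. The other directions span no large rapidity interval. Only their term linear in $s$, of order $\epsilon^4$, could matter.

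To evaluate it, and for later use, replace each $w$ in $H_X$ by $w^{1+\omega/2}$. Project stereographically, sending the observed direction to infinity. Then $w_{ij}\propto x_{ij}^2$, and the average over $k$ is the dipole BFKL kernel [17] acting on $(x_{ij}^2)^{1+\omega/2}$. Its eigenvalue is $C_A[2\psi(1)-\psi(1+\frac\omega2)-\psi(-\frac\omega2)]$. Removing the disc around $k$ adds $2C_A/\omega$, for a total of
$$c(\omega)=C_A\left[2\psi(1)-\psi(1+\tfrac\omega2)-\psi(1-\tfrac\omega2)\right]=O(\omega^2). \tag{5}$$
The term thus vanishes for our observable, which has $\omega=0$.

**One-loop collinear terms.** With their soft poles removed, the kernels for $g\to gg$ and $q\to qg$ integrate to $-\frac{11}6C_A$ and $-\frac32C_F$. Both splittings multiply $Z_X$ by $e^{-G}$. The kernel for $g\to q\bar q$ integrates to $\frac23T_R$ per flavor. Its factor is $e^{G-2F}$, times $v^2$ for $b\bar b$.

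A splitting $i\to j(z)\,k(\bar z)$ at $k_t=\mu$ also changes $H_X$ by $2(C_i-C_k)\ln z+2(C_i-C_j)\ln\bar z$. This produces terms $a\lambda_is$ with
$$\begin{aligned}
\lambda_g&=2T_Rn_u(C_A-C_F)\int_0^1dz\,p\ln(z\bar z)=-\tfrac{26}9T_Rn_u(C_A-C_F),\\
\lambda_q&=2C_F(C_F-C_A)\int_0^1dz\,\frac{1+z^2}{\bar z}\ln z=C_F(C_A-C_F)\left(\tfrac{2\pi^2}3-\tfrac52\right).
\end{aligned} \tag{6}$$
Collinear splittings outside the jets, including those along the beams, leave $Z_X$ unchanged.

**Two-loop terms and phases.** The two-loop kernels are of order $\epsilon^4$. In $\dot s$ we therefore need the weights $1-Z_{X'}/Z_X$ through order $\epsilon$:

| New soft partons | $g$ | $gg$ | light $q\bar q$ | $b\bar b$ |
|---|---|---|---|---|
| Weight | $G$ | $2G$ | $2F$ | $u+2(1-u)F$ |

The kernels are flavor blind, so the sum is $a^2[\kappa_gG+\kappa_b(u+2n_uF)]$ for two constants $\kappa_g,\kappa_b$.

Elsewhere only weights of order one matter, and these require a new $b$ quark in a jet. Collinear pairs give terms $a^2u\rho_g$ and $a^2u\rho_q$. Wide-angle pairs give $Y_X=a^2t\,\Phi_X+O(\epsilon^4)$, with $\Phi_X$ a function of angles and $v$. By coherence, collinear emissions do not change $\Phi_X$, so this term acquires no double logarithms. Identical-quark interference changes the weight of a resolved $b$ by $O(a^2t)$. This is negligible, since that weight always enters with a factor $a$.

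The phases in Eq. (2) commute with $G$ and $F$ and first act on $sH_X$. One phase acting between real kernels drops out of the cross section. Two give $s(at)^2\sim\epsilon^4$. Dressing this term with powers of $at^2$, as in the super-leading series [18], leaves it in the fourth tower.

Collecting all contributions,
$$\begin{aligned}
\dot s&=a(1-e^{-G})+a^2[\kappa_gG+\kappa_b(u+2n_uF)],\\
\dot G&=C_As-\tfrac{11}6C_Aa(1-e^{-G})+\tfrac23T_Ra\,(n_f-n_ue^{G-2F})+a\lambda_gs+a^2u\rho_g,\\
\dot F&=C_Fs-\tfrac32C_Fa(1-e^{-G})+a\lambda_qs+a^2u\rho_q .
\end{aligned} \tag{7}$$
The massive $g\to b\bar b$ probability is
$$aT_R\,dz\,\frac{dk_t^2}{k_t^2+m^2}\left[p+\frac{2z\bar z\,m^2}{k_t^2+m^2}\right].$$
At leading power its integral over $k_t<\mu$ is $aT_R(p\,t+2z\bar z)\,dz$. The initial conditions are therefore $G(0)=uaT_R/3$, $F(0)=0$ and $s(0)=ua^2s_0$, with one further constant $s_0$.

**The two-loop constants.** The five unknown constants do not depend on $u$, so we may fix them at first order in $u$. Consider a narrow jet and weight each $b$ or $\bar b$ by $\frac12z^\omega$, where $z$ is its momentum fraction.

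Let $d_g$, $d_q$ and $d_q+\frac12d_\delta$ be the coefficients of a resolved gluon, light quark and $b$ quark. At $\omega=0$ we have $d_g=G/u$, $d_q=F/u$ and $d_\delta=1$. In this calculation $s$ is also divided by $u$. The integrand of $H$ acquires the factor $(\mu^2w_{ij}/p_T^2)^{\omega/2}$, so that $H=(2C_i/\omega)[1-(\mu/Q)^\omega]$ for one parton. The same steps as before give
$$\begin{aligned}
\dot s&=-\tfrac\omega2s+ad_g+ac(\omega)s+a^2\kappa_jd_j,\\
\dot d_i&=C_is+a\left(\Gamma^{(0)}_{ij}-\tfrac{2C_i}\omega\delta_{jg}\right)d_j+a\lambda_is+a^2\rho_{ij}d_j .
\end{aligned} \tag{8}$$
The index $j$ runs over $g,q,\delta$, with $C_\delta=0$, $\kappa_\delta=\kappa_b$, $\kappa_q=2n_f\kappa_b$ and $\rho_{i\delta}(0)=\rho_i$. All coefficients are regular at $\omega=0$, because the soft pole has been assigned to $H$. A regular $O(a^2)$ shift of $s$ makes the $\kappa_j$ independent of $\omega$, and we adopt that choice.

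The matrix $\Gamma^{(0)}$ contains the LO splitting moments, with the parent as first index:
$$\begin{aligned}
\Gamma^{(0)}_{gg}&=\tfrac{2C_A}\omega-\tfrac{11}6C_A-\tfrac23T+C_A\left(\tfrac{67}{18}-\tfrac{\pi^2}3\right)\omega+\dots,\\
\Gamma^{(0)}_{qg}&=C_F\left(\tfrac2\omega-\tfrac32+\tfrac74\omega+\dots\right),\qquad
\Gamma^{(0)}_{qq}=\Gamma^{(0)}_{\delta\delta}=C_F\left(\tfrac54-\tfrac{\pi^2}3\right)\omega+\dots,\\
\Gamma^{(0)}_{g\delta}&=\Gamma^{(0)}_{gq}/(2n_f)=\gamma\equiv T_R\left(\tfrac23-\tfrac{13}{18}\omega+\tfrac{89}{108}\omega^2+\dots\right).
\end{aligned}$$

For $\omega>0$, powers $(m/\mu)^\omega$ and $(\mu/Q)^\omega$ may be dropped. Then $\tilde D_i=d_i+2C_is/\omega$ is a moment of the perturbative fragmentation function [19] in a $k_t$-cutoff scheme. Substituting $s=2a\tilde D_g/\omega+O(a^2)$ in its derivative gives the two-loop kernel
$$\tilde\Gamma^{(1)}_{ij}=\frac{2C_i}\omega\kappa_j+\frac2\omega\,\delta_{jg}\Big[\lambda_i-\frac2\omega\sum_k\Gamma^{(0)}_{ik}C_k+\frac{2C_i}\omega c(\omega)\Big]+\rho_{ij}. \tag{9}$$

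The relation to the $\overline{\rm MS}$ scheme is $\tilde D=(1+aE)D$. The matrix $E$ comes from the terms of the $d$-dimensional splitting functions linear in $(d-4)/2$, namely $C_F\bar z$, $C_Fz$ and $2T_Rz\bar z$, with their virtual counterparts:
$$E_{g\delta}=\frac{E_{gq}}{2n_f}=e_1\equiv T_R\left(\tfrac13-\tfrac5{18}\omega+\dots\right),\qquad E_{gg}=-\frac T3,\qquad E_{qg}=\frac{C_F}2+O(\omega).$$
The other entries vanish at $\omega=0$. It follows that
$$\tilde\Gamma^{(1)}=\Gamma^{(1)}+[E,\Gamma^{(0)}]-b_0E. \tag{10}$$

The published NLO timelike kernels [20] have the expansions
$$\begin{aligned}
\Gamma^{(1)}_{gg}&=-\frac{8C_A^2}{\omega^3}+\frac{22C_A^2+8C_AT-16C_FT}{3\omega^2}+\frac{46T(2C_F-C_A)}{9\omega}+O(1),\\
\Gamma^{(1)}_{qg}&=C_FC_A\left(-\frac8{\omega^3}+\frac6{\omega^2}+\frac{17}{9\omega}\right)+O(1),\\
\Gamma^{(1)}_{g\delta}&=T_R\left[C_A\left(-\frac{20}{9\omega}+\frac{199}{27}-\frac{2\pi^2}9\right)+C_F\right]+O(\omega),\\
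\Gamma^{(1)}_{q\delta}&=T_RC_F\left(-\frac{20}{9\omega}+\frac{317}{54}\right)+O(\omega).
\end{aligned} \tag{11}$$
The last two entries are the gluon-to-quark and pure-singlet kernels divided by $2n_f$. For example, the $C_AT$ part of the gluon-to-quark kernel is
$$\begin{aligned}
&-\tfrac{40}{9z}+\Big\{-\tfrac{152}9+\tfrac{166}9z-\tfrac{4+76z}3\ln z+4\ln\bar z+(2+8z)\ln^2z\Big\}\\
&+p(z)\Big\{8\ln z\ln\bar z-\ln^2z-\tfrac43\ln z+\tfrac{10}3\ln\bar z+2\ln^2\bar z+16\,{\rm Li}_2(\bar z)-\tfrac{7\pi^2}3+\tfrac{178}9\Big\}\\
&+p(-z)\Big\{\ln^2z-4\,{\rm Li}_2(-z)-4\ln z\ln(1+z)-\tfrac{\pi^2}3\Big\}.
\end{aligned}$$
The three terms with braces integrate to $2$, $\frac{241}{18}-\frac{2\pi^2}3$ and $-\frac{35}{54}+\frac{2\pi^2}9$. Their sum is $2(\frac{199}{27}-\frac{2\pi^2}9)$.

Now equate (9) and (10). For $j=g$ the triple and double poles agree identically. The coefficients of $2/\omega$ give
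$$\begin{aligned}
\tfrac{52}9C_FT-\tfrac{23}9C_AT&=C_A\kappa_g+\lambda_g-2C_A^2\left(\tfrac{67}{18}-\tfrac{\pi^2}3\right)+\tfrac{26}9C_FT,\\
C_F\left(\tfrac{13}9C_A+\tfrac T3\right)&=C_F\kappa_g+\lambda_q-\tfrac72C_FC_A-2C_F^2\left(\tfrac54-\tfrac{\pi^2}3\right),
\end{aligned}$$
with $n_u=n_f$ in $\lambda_g$. Both equations have the same solution,
$$\kappa_g=C_A\left(\tfrac{67}9-\tfrac{2\pi^2}3\right)+\tfrac T3. \tag{12}$$
For $j=\delta$, the scheme terms in Eq. (10) are $T_R(-\frac{2C_A}{3\omega}+\frac59C_A+\frac29T)$ for $i=g$ and $T_RC_F(-\frac2{3\omega}+\frac{25}{18})$ for $i=q$. Hence
$$\kappa_b=-\tfrac{13}9T_R,\qquad \rho_g=T_R\left[C_A\left(\tfrac{214}{27}-\tfrac{2\pi^2}9\right)+C_F+\tfrac29T\right],\qquad \rho_q=\tfrac{196}{27}T_RC_F. \tag{13}$$

**The soft boundary condition.** With $d_g=a(e_1+\gamma t)$, Eq. (8) gives at lowest order
$$\frac s{a^2}=\frac2\omega(e_1+\gamma t+\kappa_b)-\frac{4\gamma}{\omega^2}+S(\omega)\left(\frac m\mu\right)^\omega. \tag{14}$$
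The last term contributes $-(2C_i/\omega)a^2S\,(m/Q)^\omega$ to the jet moment. This scaling identifies it with the emission of a soft massive pair. Thus $a^2C_iS$ is the moment of $m_\perp/m$ of the quark per unit of $2y$, continued from $\omega<0$. Here $m_\perp$ is the transverse mass relative to the dipole. Using the transverse momentum instead changes $S$ only by $O(\omega)$.

Let the pair have mass $M$, and set $\xi=M^2/(M^2+k_\perp^2)$ and $\beta^2=1-4m^2/M^2$. Let $z,z'$ be the two light-cone fractions of the quark, so that $m_\perp^2=zz'M^2/\xi$. The massive soft current (Eq. (2.5) of Ref. [6]) gives, with $\eta=-\omega/2$,
$$S=T_R\int_{4m^2}^\infty\frac{dM^2}{M^2}\left(\frac{m^2}{M^2}\right)^{\eta}\int_0^1d\xi\,\xi^{\eta-1}B(\beta,\xi),\qquad
B=\beta\left\langle\Big(1-\frac{(z-z')^2}\xi\Big)(zz')^{-\eta}\right\rangle .$$
The average is over decay directions in the pair rest frame.

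Split $B$ into $B(\beta,0)$, $B(1,\xi)-B(1,0)$ and a remainder. Since $B$ is independent of $\xi$ at $\eta=0$, the remainder has a convergent integral of order $\eta$. In the first piece, $B(\beta,0)=\int dz\,(p+2m^2/M^2)z^{-2\eta}$ over $z\bar z>m^2/M^2$. Its contribution to $S/T_R$ is
$$\frac1\eta\int_0^1dz\left(\frac{\bar z}z\right)^\eta\left[\frac p\eta+\frac{2z\bar z}{1+\eta}\right]=\frac2{3\eta^2}+\frac1{3\eta}+\frac{\pi^2}9+O(\eta).$$
In the second piece, the azimuthal average of $1-(z-z')^2/\xi$ at fixed $z$ is $p-\xi(1-6z\bar z)$. Its integral against $\ln z$ is $-\frac{13}{18}+\frac\xi6$, and likewise for $z'$. So $B(1,\xi)-B(1,0)=-\eta\xi/3+O(\eta^2)$, which contributes $-\frac13$. Therefore
$$S=T_R\left(\frac8{3\omega^2}-\frac2{3\omega}+\frac{\pi^2}9-\frac13\right)+O(\omega).$$
Both poles cancel in Eq. (14), which confirms $\kappa_b$ independently. The finite part at $t=0$ is
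$$s_0=T_R\left(\tfrac{\pi^2}9-\tfrac{113}{27}\right). \tag{15}$$

**Matching.** We now set $v=0$ and $\mu\sim Q$, so that $d\sigma_X$ has no large logarithms. Through $\epsilon^3$ we need Eq. (4) on Born events. On the $O(a)$ correction we need it only to first order in $G$ and $F$.

Consider a Born jet of type $c=g,q$, and let $\zeta=\Delta y+i\Delta\phi$. The beam-beam dipole has $w=1$. The beam-jet dipoles have $w=|f(\pm\zeta)|^2$, with $f=1/(1-e^{-\zeta})$. Expanding $f$ in Bernoulli numbers $B_n$ and integrating term by term,
$$H_c=C_c\Big[\ln\frac{Q^2}{\mu^2}+\sum_{n\ge1}\frac{B_n^2R^{2n}}{n\,(n!)^2}\Big]+C_{12}R^2. \tag{16}$$
Here $C_{12}=C_F-C_A/2$ for $c=g$ and $C_A/2$ for $c=q$. The first terms of the sum, $R^2/4+R^4/288$, are familiar from the jet mass [21].

Next take the massless $O(a)$ correction to $W+1$ jet production. Merge two partons in one jet if $k_t<k$, adding their flavors. Discard events in which a $b$ or $\bar b$ remains in an accepted jet, and weight the others by $n_g$ or $n_q$. The result is infrared finite. Up to powers of $k$ it is a quadratic polynomial in $\ln k$, whose value at $k=\mu$ we call $\Delta_g$ or $\Delta_q$.

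This prescription resolves soft gluons with $k_t$ rather than $k_\perp$. Since $k_t^2/k_\perp^2=|\zeta|^2w$, the gluon number must be corrected by $aJ_c$, where
$$J_c=-C_c\int_{|\zeta|<R}\frac{d^2\zeta}\pi|f|^2\ln|\zeta f|^2+C_{12}R^2(1-\ln R^2). \tag{17}$$
With $x_g=G$ and $x_q=F$, the resummed cross section is
$$\sigma_{\rm res}=\sum_c\int d\sigma_c^{LO}\left[1-e^{-x_c-sH_c}+aGJ_c\right]+G\Delta_g+F\Delta_q. \tag{18}$$

Two contributions to $\sigma_b$ are absent from Eq. (18). One is $Y_X$. The other comes from events with a resolved $b$ in a jet, which are tagged with probability one. In the first three towers these supply only terms of order $a$ and $a^2L$, which $\sigma^{NLO}_{\rm Full}$ contains exactly.

Conversely, the higher-order terms that the $b$ PDF generates in $\sigma^{NLO}_{\rm Full}$ are at most $a^nL^{n-1}$ with $n\ge3$. They lie beyond the third tower. Hence
$$\boxed{\;\sigma_b^{NLO+NNDL}=\sigma^{NLO}_{\rm Full}+\sigma_{\rm res}-\big[\sigma_{\rm res}\big]_{n\le2}\;} \tag{19}$$
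has the full NLO mass dependence and all terms $a^nL^{2n-1}$, $a^nL^{2n-2}$ and $a^nL^{2n-3}$. The subtraction is expanded in the coupling of the NLO calculation, at fixed PDFs.

## 3 Results

Equation (19) applies to the one-jet, two-jet and summed event cross sections of Ref. [2], with the corresponding cuts in $d\sigma^{LO}_c$ and $\Delta_c$.

It is convenient to shift $s$ by $a^2s_0$. This replaces $\rho_i$ by $\rho_i+C_is_0$ and otherwise affects only the fourth tower. For three colors and $u=1$, Eq. (7) becomes
$$\begin{aligned}
\dot s&=a(1-e^{-G})+a^2\left[\left(\tfrac{139}6-2\pi^2\right)G-\tfrac{13}{18}(1+8F)\right],\\
\dot G&=3s-\tfrac{11}2a(1-e^{-G})+\tfrac a3\left(5-4e^{G-2F}\right)-\tfrac{260}{27}as+\left(\tfrac{59}9-\tfrac{\pi^2}6\right)a^2,\\
\dot F&=\tfrac43s-2a(1-e^{-G})+\left(\tfrac{40\pi^2}{27}-\tfrac{50}9\right)as+\left(\tfrac{166}{81}+\tfrac{2\pi^2}{27}\right)a^2,
\end{aligned} \tag{20}$$
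with $G=a/6$ and $F=s=0$ at $\mu=m$. With $\nu=\sqrt{3a}\,t$, the leading tower is
$$G=\tfrac19\sqrt{3a}\,\sinh\nu,\qquad F=\tfrac4{81}\sqrt{3a}\,(\sinh\nu-\nu).$$
Iterating Eq. (20) gives Table 1. Its rows through $a^2$ determine the subtraction in Eq. (19). Including the $a^3$ rows in Eq. (18) gives the $L^5$, $L^4$ and $L^3$ terms of the NNLO tagged cross section.

**Table 1.** Expansion in $a(\mu)$. Only the three highest powers of $t$ are shown at order $a^3$.

| Function | Order | Coefficient |
|---|---|---|
| $G$ | $a$ | $\frac t3+\frac16$ |
| $G$ | $a^2$ | $\frac{t^3}6-\frac43t^2+\left(\frac{109}{18}-\frac{\pi^2}6\right)t$ |
| $G$ | $a^3$ | $\frac{t^5}{40}+\frac{73}{1296}t^4+\left(\frac{59}{18}-\frac{5\pi^2}{12}\right)t^3$ |
| $F$ | $a^2$ | $\frac2{27}t^3-\frac{19}{27}t^2+\left(\frac{139}{81}+\frac{2\pi^2}{27}\right)t$ |
| $F$ | $a^3$ | $\frac{t^5}{90}+\frac5{108}t^4+\frac{224-25\pi^2}{243}t^3$ |
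| $s$ | $a^2$ | $\frac{t^2}6-\frac59t$ |
| $s$ | $a^3$ | $\frac{t^4}{24}-\frac{t^3}{27}+\left(\frac{511}{108}-\frac{5\pi^2}{12}\right)t^2$ |

**Narrow jets.** For $R\ll1$ the result reduces to tagging probabilities that multiply the NLO rates of jets with net gluon or light-quark flavor. The rate of resolved splittings inside a jet is $a\int dz\,P(z)\ln(z^2\bar z^2Q^2/k^2)$ over $z\bar zQ>k$. Its polynomial part at $k=Q$ is $aI$, with
$$I_{gg}=C_A\left(\tfrac{67}9-\tfrac{2\pi^2}3\right),\qquad I_{q\bar q}=-\tfrac{26}9T_R,\qquad I_{qg}=C_F\left(6-\tfrac{2\pi^2}3\right).$$

A pair with only one member in the jet has weight $1-v=\frac u2+\frac12(1-v)^2$. The first part is already counted by $sH$. The rate for a $b$ inside and its $\bar b$ outside is $C_cY_0$, with $Y_0=T_Ra^2L(2\pi^2-3)/9$ [7]. At $\mu=Q$ the average of $1-v^N$ is therefore
$$\begin{aligned}
P_g&=1-e^{-G}+a\left[I_{gg}G+I_{q\bar q}(u+2n_uF-n_fG)\right]+(1-v)^2C_AY_0,\\
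P_q&=1-e^{-F}+aI_{qg}G+(1-v)^2C_FY_0 .
\end{aligned} \tag{21}$$
For the tag, $v=0$, the three towers begin
$$\begin{aligned}
P_g={}&a\left[\tfrac L3-\tfrac{23}{18}\right]+a^2\left[\tfrac{L^3}6-\tfrac{25}{18}L^2+\left(\tfrac{829}{54}-\tfrac{\pi^2}2\right)L\right]\\
&+a^3\left[\tfrac{L^5}{40}+\tfrac{L^4}{1296}+\left(\tfrac{7553}{972}-\tfrac{3\pi^2}4\right)L^3\right]+\dots,\\
P_q={}&a^2\left[\tfrac2{27}L^3-\tfrac{19}{27}L^2+\left(\tfrac{337}{81}-\tfrac{2\pi^2}{27}\right)L\right]
+a^3\left[\tfrac{L^5}{90}+\tfrac5{108}L^4+\tfrac{548-61\pi^2}{243}L^3\right]+\dots
\end{aligned} \tag{22}$$

**Checks.** Section 2 fixed $\kappa_g$ twice and $\kappa_b$ three times. We add two further checks.

First consider secondary heavy quarks in $e^+e^-\to q\bar q$ at $\mu=E_{\rm cm}$, where $H=0$. The cut $E_{\rm cm}^2(1-x_q)(1-x_{\bar q})>\mu^2$ gives a three-parton rate with constant term $2aC_F(3-\pi^2/6)$. Converting to $k_t$ in the collinear regions adds $2aC_F(\frac54-\frac{\pi^2}3)$. At order $a^2$ the pair rate is then
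$$2F+aC_F\left(\tfrac{17}2-\pi^2\right)G=a^2C_FT_R\left[\tfrac29t^3-\tfrac{19}9t^2+\left(\tfrac{292}{27}-\tfrac{4\pi^2}9\right)t+O(1)\right].$$
All three coefficients agree with the small-mass limit of the exact calculation of Hoang, Jeżabek, Kühn and Teubner [22], which was not used as input. This tests $\kappa_b$, $\rho_q$ and $s_0$.

Second, we test the nonlinear terms against a direct angular-ordered count of two pairs in a gluon jet. For the two leading logarithms, the first pair has the distribution $\frac a3[1-\frac{23}6\delta(x)]$ in $x=\ln(p_T^2\theta^2/m^2)\in[0,L]$, where $\theta$ is its opening angle. A gluon radiated at scale $t$ yields another pair with probability $\frac a3(t-\frac53)$.

The radiating charge is $C_A$ above $\theta$ and $2C_F$ below it. Including the hard-collinear constants and $\langle\ln z^2\rangle=-\frac{13}6$ for each quark, the probability of a second pair is
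$$\frac{a^2}3\left\{C_A\left[\frac{L^3-x^3}6-\frac74(L^2-x^2)\right]+C_F\,\frac{x^3-16x^2}3\right\}.$$
Integration over $x$ gives
$$P_g^{\rm two\ pairs}=a^3\left(\tfrac{35}{648}L^4-\tfrac{841}{972}L^3\right).$$
This equals minus the coefficient of $u^2$ obtained from Eqs. (7) and (21), as it must. It also shows that using the mean pair multiplicity as a tagging probability would give $71/1296$ instead of $1/1296$ for the $a^3L^4$ coefficient.

**Size of the terms.** Take $p_T=500$ GeV, $R=0.4$ and $m=4.7$ GeV, so that $L\simeq7.5$ and $a\simeq0.017$. The three displayed terms of $P_g$ are about $2.1\%$, $2.0\%$ and $0.4\%$, and the two terms of $P_q$ are about $0.5\%$ and $0.15\%$. The first term beyond NLO is thus roughly a tenth of the preceding ones for gluon jets, and a third for quark jets. These figures are only indicative, because Eq. (22) omits the fourth tower.

## 4 Conclusions

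We have added an all-order resummation of final-state mass logarithms to the combined four- and five-flavor NLO prediction for $W$ production with at least one $b$ jet. Given the factorization (2), Eqs. (18)–(20) satisfy
$$\frac{\sigma_b-\sigma_b^{NLO+NNDL}}{\sigma^{LO}_{W+1j}}=\sum_{n\ge3}O\!\left(\alpha_s^nL^{2n-4}\right).$$
The corresponding remainder for the NLO prediction of Ref. [2] is $\sum_{n\ge3}O(\alpha_s^nL^{2n-1})$. The result holds for ordinary anti-$k_T$ jets with the any-flavor tag.

We have not performed the phase-space and PDF integrations, so we do not update the 109.2 pb of Ref. [2]. That number is dominated by jets near the 25 GeV threshold, where $L\simeq1.5$ is not large. The resummation is meant for the high-$p_T$ spectrum. Logarithms of $R$ and of ratios of hard scales, such as those from a tight jet veto, remain at fixed order.

## References

1. ATLAS Collaboration, arXiv:2605.31205.
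2. F. Caola, J. M. Campbell, F. Febres Cordero, L. Reina and D. Wackeroth, arXiv:1107.3714.
3. J. M. Campbell et al., arXiv:0809.3003.
4. H. B. Hartanto, R. Poncelet, A. Popescu and S. Zoia, arXiv:2205.01687.
5. L. Buonocore et al., arXiv:2212.04954.
6. T. Generet, arXiv:2511.23423.
7. A. J. Larkoski, arXiv:2510.06031.
8. A. H. Mueller and P. Nason, Nucl. Phys. B266 (1986) 265; M. H. Seymour, Nucl. Phys. B436 (1995) 163; D. J. Miller and M. H. Seymour, hep-ph/9805414.
9. C. W. Bauer and E. Mereghetti, arXiv:1312.5605; L. Dai, C. Kim and A. K. Leibovich, arXiv:1805.06014; H. T. Li and I. Vitev, arXiv:1811.07905.
10. M. van Beekveld et al., arXiv:2605.13953.
11. R. Medves, A. Soto-Ontoso and G. Soyez, arXiv:2205.02861 and arXiv:2212.05076.
12. Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troyan, *Basics of Perturbative QCD* (1991); A. Capella et al., hep-ph/9910226.
13. C.-H. Chang, H. Chen, D. Simmons-Duffin and H. X. Zhu, arXiv:2506.06431; Z. Wang, arXiv:2612.50861; *Two-loop renormalization of light-ray number detectors and one-point multiplicity correlators*, arXiv:2612.44706.
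14. S. Caron-Huot, arXiv:1501.03754; T. Becher, M. Neubert, L. Rothen and D. Y. Shao, arXiv:1605.02737.
15. S. Catani and M. Grazzini, hep-ph/9908523.
16. M. Cacciari, G. P. Salam and G. Soyez, arXiv:0802.1189.
17. G. Marchesini and A. H. Mueller, hep-ph/0308284.
18. J. R. Forshaw, A. Kyrieleis and M. H. Seymour, hep-ph/0604094; T. Becher, M. Neubert and D. Y. Shao, arXiv:2107.01212.
19. B. Mele and P. Nason, Nucl. Phys. B361 (1991) 626.
20. W. Furmanski and R. Petronzio, Phys. Lett. B97 (1980) 437; R. K. Ellis, W. J. Stirling and B. R. Webber, *QCD and Collider Physics* (1996), Ch. 6. For the poles, see also A. Vogt, arXiv:1108.2993.
21. M. Dasgupta, K. Khelifa-Kerfa, S. Marzani and M. Spannowsky, arXiv:1207.1640.
22. A. H. Hoang, M. Jeżabek, J. H. Kühn and T. Teubner, hep-ph/9407338.
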